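# Short Proofs of Rate-SINR Conversion and Polite Water-filling Optimality for MIMO B-MAC Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algorithms of Liu, Liu, Xiang and Luo for rate-constrained MIMO B-MAC networks rest on two theorems. The first splits every link into streams of equal SINR without changing its input covariance. The second characterizes optimal inputs by polite water-filling. We give short, self-contained proofs of both at full strength. For the first, a weighted cyclic shift replaces the induction over streams and yields the precoder in closed form. For the second, one telescoping sum identifies the reverse link covariances with Lagrange multipliers, and one separating hyperplane then gives the necessary conditions. Only textbook linear algebra and convexity are used.

## I. Introduction

### A. System Setup and Problem Statement

A B-MAC network consists of interfering multiple-input multiple-output (MIMO) links with Gaussian inputs. A coupling matrix records which interference is cancelled, and the remainder acts as noise. The report [1] and its later version [2] study two problems with target rates: meeting the targets with the least total power, and meeting the largest common multiple of the targets within a power budget.

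They develop two approaches, each with one main theorem. Theorem 4 of [1] converts rate constraints into constraints on the signal-to-interference-plus-noise ratio (SINR). Theorem 8 of [1] gives the optimality conditions behind the polite water-filling algorithms. Our aim is to simplify the proofs of both.

### B. Related Works

Theorem 4 of [1] is proved there by choosing the beams one at a time. Each step projects away the earlier beams and interpolates between two extreme eigenvectors. The result is a form of the uniform channel decomposition [4], which relies on the geometric mean, or equal-diagonal QR, decomposition [5]–[7]. The standard constructions fix one diagonal entry per step and check that the remaining problem stays solvable. There is also a convergent iteration [8]. Closest to our argument is the route through Horn's theorem on prescribed eigenvalues and singular values [9] and Schur's triangular form; see [10]. That route leaves the induction inside Horn's theorem.

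The proof of Theorem 8 in [1] imports three results. Two come from [3]: Pareto optimal inputs have the polite water-filling structure, and that structure gives a formula for the reverse link covariances. The third is an argument from [11] that all rate constraints are tight.

Lagrangian treatments [12]–[14] interpret multipliers as reverse link covariances, which leads quickly to a water-filling form. Theorem 8, however, concerns the covariances produced stream by stream by SINR duality, so the two must still be identified. This is done in [3] by way of the polite water-filling structure, as reviewed in [13].

### C. Contribution

The theorems belong to [1], and the content of Lemma 2 below belongs to [3]. The contribution lies in the proofs.

- *Rate-SINR Conversion*: We replace Horn's theorem by one explicit matrix, a weighted cyclic shift. Its spectrum is classical (see [15] for this class of matrices), but we know of no earlier use of it for this decomposition. The proof has no induction over streams, no ordering of eigenvalues and no interpolation. The rotation is a row-scaled discrete Fourier transform (DFT) matrix, orthonormalized.
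- *Optimality Analysis*: The Sherman–Morrison formula writes down the reverse powers, and a telescoping sum verifies them using only complementary slackness. This works for every decomposition into streams and serves both directions of the theorem. A standard Fritz John separation argument [16] then gives the water-filling structure and the tightness of the rates together. None of the three imported results is needed.

Section II fixes the model, and Section III recalls the definitions of duality and polite water-filling. Section IV contains the two theorems and the two key arguments. Section V concludes, and the appendix completes the proofs.

## II. System Model and Problem Formulation

### A. Definition of the Achievable Rates

There are $L$ links, and $H_{l,k}$ is the complex channel matrix from transmitter $k$ to receiver $l$. The coupling coefficients satisfy $\Phi_{l,k}\ge0$ and $\Phi_{l,l}=0$. An *input* is a tuple $\boldsymbol\Sigma=(\Sigma_1,\dots,\Sigma_L)$ of positive semidefinite matrices, with power $P(\boldsymbol\Sigma)=\sum_l\operatorname{Tr}\Sigma_l$. Put

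$$
\Omega_l=I+\sum_k\Phi_{l,k}H_{l,k}\Sigma_kH_{l,k}^\dagger,\qquad
Y_l=\Omega_l+H_{l,l}\Sigma_lH_{l,l}^\dagger,\qquad
B_l=\Omega_l^{-1}-Y_l^{-1}\succeq0 .
$$

The rate of link $l$ is

$$
\mathcal I_l(\boldsymbol\Sigma)=\log\det Y_l-\log\det\Omega_l
=\log\det\big(I+\Sigma_l^{1/2}H_{l,l}^\dagger\Omega_l^{-1}H_{l,l}\Sigma_l^{1/2}\big).
$$

The last expression shows that scaling down one link never lowers the rate of another. Also,
$\mathcal I_l(c\boldsymbol\Sigma)=\log\det(Y_l+(c^{-1}-1)I)-\log\det(\Omega_l+(c^{-1}-1)I)$, so

$$
\frac{d}{dc}\,\mathcal I_l(c\boldsymbol\Sigma)\Big|_{c=1}=\operatorname{Tr}B_l>0
\quad\text{whenever }\mathcal I_l(\boldsymbol\Sigma)>0. \tag{1}
$$

Applying (1) to each multiple of $\boldsymbol\Sigma$ shows that scaling up the whole input strictly raises every positive rate.

### B. Problem Formulation

Given targets $\mathcal I_l^0\ge0$, the sum power minimization problem and the smooth form of the feasibility optimization problem are

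$$
\textbf{SPMP}:\quad\min_{\boldsymbol\Sigma}\ P(\boldsymbol\Sigma)\quad\text{s.t.}\quad\mathcal I_l(\boldsymbol\Sigma)\ge\mathcal I_l^0\ \ \forall l,
$$

$$
\textbf{FOPa}:\quad\max_{\boldsymbol\Sigma}\ \frac{\mathcal I_1(\boldsymbol\Sigma)}{\mathcal I_1^0}\quad\text{s.t.}\quad
\frac{\mathcal I_l(\boldsymbol\Sigma)}{\mathcal I_l^0}\ge\frac{\mathcal I_1(\boldsymbol\Sigma)}{\mathcal I_1^0}\ \ \forall l\ne1,\quad P(\boldsymbol\Sigma)\le P_T .
$$

For **FOPa** we assume $P_T>0$, $\mathcal I_l^0>0$ and $H_{l,l}\ne0$ for all $l$. These assumptions are implicit in [1], since otherwise the problem is undefined or its optimal value is not positive.

## III. Preliminaries

### A. Streams and SINR Duality

When only one link is involved, we drop its index and write $H=H_{l,l}$. A *decomposition* into $M$ streams is an expression $\Sigma=\sum_{m=1}^Mp_mt_mt_m^\dagger$ with $p_m\ge0$ and $\|t_m\|=1$. Set

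$$
h_m=\sqrt{p_m}\,Ht_m,\qquad N_m=\Omega+\sum_{i>m}h_ih_i^\dagger,
$$

so that $N_0=Y$ and $N_M=\Omega$. The minimum mean square error receiver with successive cancellation (MMSE-SIC) uses the unit vector $r_m$ along $N_m^{-1}h_m$. It attains the SINR $\gamma_m=h_m^\dagger N_m^{-1}h_m$. Since $N_{m-1}=N_m+h_mh_m^\dagger$, the rank-one update formulas give

$$
\frac{\det N_{m-1}}{\det N_m}=1+\gamma_m,\qquad
N_m^{-1}-N_{m-1}^{-1}=\frac{N_m^{-1}h_mh_m^\dagger N_m^{-1}}{1+\gamma_m}. \tag{2}
$$

The first is the identity behind the losslessness of MMSE-SIC [17].

In the reverse links, stream $m$ is sent along $r_m$ with power $q_m$ and received along $t_m$, and the cancellation order is reversed. Streams with $h_m=0$ have zero SINR and are left out. The reverse covariances are

$$
\hat\Sigma_l=\sum_mq_{l,m}r_{l,m}r_{l,m}^\dagger,\qquad
\hat\Omega_l=I+\sum_k\Phi_{k,l}H_{k,l}^\dagger\hat\Sigma_kH_{k,l}. \tag{3}
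$$

Reverse stream $m$ has SINR $\gamma_m$ exactly when

$$
\frac{q_m|r_m^\dagger h_m|^2}{\gamma_m}-\sum_{i<m}q_i|r_i^\dagger h_m|^2=p_m\,t_m^\dagger\hat\Omega\,t_m. \tag{4}
$$

**Definition 1.** The *covariance transformation* of a decomposed input is $(\hat\Sigma_1,\dots,\hat\Sigma_L)$, where $q$ solves (4) for all streams of all links.

The solution exists, is unique and is nonnegative, for the following standard reason [11]. After division by $p_m$, the system (4) reads $(D^{-1}-\Psi^T)q=\mathbf 1$. Here $D$ is diagonal with entries $\gamma_m/|r_m^\dagger Ht_m|^2$, and $\Psi\ge0$ contains the uncancelled power gains between forward streams. The forward SINR equations give $(D^{-1}-\Psi)p\ge\mathbf 1$, so $D\Psi p<p$ entrywise with $p>0$. Hence $D\Psi$ has spectral radius below one, and $(D^{-1}-\Psi)^{-1}=\sum_{j\ge0}(D\Psi)^jD\ge0$.

### B. Polite Water-filling

For a matrix $\bar H$ with thin singular value decomposition $F\Delta G^\dagger$, the *water-filling over $\bar H$ at level* $\nu\ge0$ is $G(\nu I-\Delta^{-2})^+G^\dagger$.

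**Definition 2** ([3]). An input has the *polite water-filling structure* with levels $\nu_1,\dots,\nu_L\ge0$ if, for every $l$, the matrix $\hat\Omega_l^{1/2}\Sigma_l\hat\Omega_l^{1/2}$ is the water-filling over $\Omega_l^{-1/2}H_{l,l}\hat\Omega_l^{-1/2}$ at level $\nu_l$. Here $\hat\Omega_l$ comes from the covariance transformation.

The next lemma is classical single-user water-filling [18] in first-order form. Appendix A includes a proof.

**Lemma 1.** Let $\Omega,W\succ0$, $\Sigma\succeq0$ and $\nu\ge0$, and put $\Theta=W-\nu H^\dagger(\Omega+H\Sigma H^\dagger)^{-1}H$. Then $W^{1/2}\Sigma W^{1/2}$ is the water-filling over $\Omega^{-1/2}HW^{-1/2}$ at level $\nu$ if and only if $\Theta\succeq0$ and $\Theta\Sigma=0$.

## IV. Main Results

### A. Rate-SINR Conversion

**Theorem 1** ([1, Theorem 4]). For any input and any positive integers $M_l\ge\operatorname{Rank}\Sigma_l$, each $\Sigma_l$ has a decomposition into $M_l$ streams whose MMSE-SIC SINRs all equal $e^{\mathcal I_l/M_l}-1$.

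*Proof.* The matrices $\Omega_l$ do not depend on the decompositions, so we treat one link. Choose $T$ with $M$ columns and $TT^\dagger=\Sigma$, and put

$$
K=I+T^\dagger H^\dagger\Omega^{-1}HT,\qquad\text{so that }\det K=e^{\mathcal I}.
$$

Take an orthonormal basis with $Ku_j=\sigma_j^2u_j$ and $\sigma_j>0$, and let $s=(\sigma_1\cdots\sigma_M)^{1/M}$. Define the weighted cyclic shift

$$
Su_j=\sigma_ju_{j+1},\qquad u_{M+1}=u_1 .
$$

Then $S^\dagger S=K$ and $S^M=s^MI$. In particular, every eigenvalue of $S$ has modulus $s$.

By Schur's theorem there is a unitary $V$ such that $C=V^\dagger SV$ is lower triangular. Let $V_k$ consist of the last $k$ columns of $V$, and let $C_k$ be the trailing $k\times k$ block of $C$. Then $SV_k=V_kC_k$. Use the columns of $TV$ as the vectors $\sqrt{p_m}\,t_m$. They decompose $\Sigma$, and

$$
\frac{\det N_{M-k}}{\det\Omega}=\det(V_k^\dagger KV_k)=\det(C_k^\dagger C_k)=s^{2k},\qquad k=1,\dots,M.
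$$

Since $N_M=\Omega$, (2) gives $1+\gamma_m=s^2=e^{\mathcal I/M}$ for every $m$. ∎

**Remark 1.** Even Schur's theorem can be avoided, because the eigenvectors of $S$ are explicit. Put

$$
\omega=e^{2\pi\mathrm i/M},\qquad a_j=\prod_{i<j}\frac{\sigma_i}{s},\qquad w_m=\sum_{j=1}^Ma_j\,\omega^{m(j-1)}u_j .
$$

From $a_j\sigma_j=sa_{j+1}$ and $a_{M+1}=a_1=1$ we get $Sw_m=s\omega^{-m}w_m$. These eigenvalues are distinct. Gram–Schmidt applied to $w_M,\dots,w_1$ therefore gives the columns $v_M,\dots,v_1$ of a suitable $V$. The plain DFT equalizes the stream powers [1, Theorem 5], and this row-scaled DFT equalizes the SINRs.

**Example 1.** For $K=\operatorname{diag}(1,4,16)$ we have $s=2$ and $a=(1,\tfrac12,\tfrac12)$. Then $v_3=(2,1,1)^T/\sqrt6$ and $v_1=(1,2\omega,2\omega^2)^T/3$. The trailing principal minors of $V^\dagger KV$ are $v_3^\dagger Kv_3=4$, $(\det K)\,v_1^\dagger K^{-1}v_1=16$ and $\det K=64$. All three SINRs equal $3$.

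### B. Optimality Analysis

**Theorem 2** ([1, Theorem 8]). Consider the following conditions on an input $\boldsymbol\Sigma$, decomposed into streams in any way.

1. It has the polite water-filling structure, with levels $\nu_l$.
2. $\mathcal I_l(\boldsymbol\Sigma)=\alpha\mathcal I_l^0$ for all $l$, where $\alpha=1$ for **SPMP** and $\alpha>0$ for **FOPa**.
3. For **FOPa**, $P(\boldsymbol\Sigma)=P_T$.

*Necessity:* Every optimum of **SPMP** or **FOPa** satisfies these conditions.

*Stationarity:* An input satisfying them satisfies the Karush–Kuhn–Tucker (KKT) conditions of the respective problem.

*Sufficiency:* If an input satisfies them and $\sum_l\nu_l\mathcal I_l$ is a concave function of the input, then it is a global optimum.

All three parts follow from one equivalence. Given an input and any numbers $\nu_l\ge0$, define

$$
W_l=I+\sum_k\Phi_{k,l}\,\nu_kH_{k,l}^\dagger B_kH_{k,l},\qquad
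\Theta_l=W_l-\nu_lH_{l,l}^\dagger Y_l^{-1}H_{l,l}.
$$

Let $\mathcal I_l'[\boldsymbol Z]$ be the derivative of $\mathcal I_l$ at $\boldsymbol\Sigma$ along a tuple $\boldsymbol Z$ of Hermitian matrices. Since $d\mathcal I_l=\operatorname{Tr}(H_{l,l}^\dagger Y_l^{-1}H_{l,l}\,d\Sigma_l)-\operatorname{Tr}(B_l\,d\Omega_l)$, we have

$$
\sum_l\nu_l\mathcal I_l'[\boldsymbol Z]=P(\boldsymbol Z)-\sum_l\operatorname{Tr}(\Theta_lZ_l). \tag{5}
$$

**Lemma 2.** For any decomposition, an input has the polite water-filling structure with levels $\nu_l$ if and only if

$$
\Theta_l\succeq0\quad\text{and}\quad\Theta_l\Sigma_l=0\qquad\text{for all }l. \tag{6}
$$

*Proof.* Fix a link. By (2), $N_m^{-1}-N_{m-1}^{-1}$ is a nonnegative multiple of $r_mr_m^\dagger$, and it vanishes for the streams left out. We can therefore define candidate reverse powers by

$$
q_m^*\,r_mr_m^\dagger=\nu\,(N_m^{-1}-N_{m-1}^{-1}).
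$$

These matrices sum to $\nu B$.

Substitute $q^*$ into the left side of (4). By (2), the first term is $\nu\gamma_m/(1+\gamma_m)=\nu h_m^\dagger N_{m-1}^{-1}h_m$. The sum over $i<m$ telescopes. The left side is thus

$$
\nu h_m^\dagger N_{m-1}^{-1}h_m-\nu h_m^\dagger(N_{m-1}^{-1}-Y^{-1})h_m
=p_m\,t_m^\dagger\big(\nu H^\dagger Y^{-1}H\big)t_m .
$$

Each $\sqrt{p_m}\,t_m$ lies in the range of $\Sigma$. Hence, for any Hermitian $W$,

$$
(W-\nu H^\dagger Y^{-1}H)\Sigma=0\quad\Longrightarrow\quad q^*\text{ solves (4) with }W\text{ in place of }\hat\Omega. \tag{7}
$$

Suppose (6) holds. In (3), the powers $q^*$ produce the covariances $\nu_lB_l$, and so the interference matrices $W_l$. By (7) they solve (4) on all links. By uniqueness they define the covariance transformation, so $\hat\Omega_l=W_l$. Lemma 1 now gives the polite water-filling structure.

Conversely, suppose the structure holds. Lemma 1 gives the hypothesis of (7) with $W=\hat\Omega_l$. For fixed $\hat\Omega_l$, the equations (4) of link $l$ are triangular with positive diagonal, so $q=q^*$. Thus $\hat\Sigma_l=\nu_lB_l$ for every $l$, and again $\hat\Omega_l=W_l$. Lemma 1 now gives (6). ∎

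What remains of Theorem 2 is a standard multiplier argument, given in Appendix B.

**Remark 2.** By (1), a Pareto optimal input with some positive rate solves **SPMP** with its own rates as targets. So the polite water-filling structure of such inputs, on which [1] builds, is here a consequence of Theorem 2.

## V. Conclusion

Both main theorems of [1] come down to the two formulas in (2). The determinant formula and a weighted cyclic shift give streams of equal SINR. The inverse formula, summed over the streams, turns polite water-filling into the first-order condition (6). The closed form in Remark 1 uses the complex signal model, and we make no claim that it is numerically preferable to the rotations of [7].

## Appendix

### A. Proof for Lemma 1

Put $\bar H=\Omega^{-1/2}HW^{-1/2}$, $A=\bar H^\dagger\bar H$ and $Q=W^{1/2}\Sigma W^{1/2}$. Then

$$
E:=W^{-1/2}\Theta W^{-1/2}=I-\nu\bar H^\dagger(I+\bar HQ\bar H^\dagger)^{-1}\bar H=I-\nu(I+AQ)^{-1}A .
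$$

The conditions on $\Theta$ are equivalent to $E\succeq0$ and $EQ=0$.

Either side of the claimed equivalence makes $A$ and $Q$ commute. For water-filling this holds by definition. If $EQ=0$, then $Q=A(\nu Q-Q^2)$. Taking adjoints shows that $A$ commutes with $\nu Q-Q^2$, and hence with the product $Q$.

Take a common eigenbasis, and let $a,d\ge0$ be corresponding eigenvalues of $A$ and $Q$. The conditions on $E$ say that $\nu a\le1+ad$, with equality if $d>0$. This means $d=0$ when $a=0$, and $d=(\nu-1/a)^+$ when $a>0$, which is water-filling. ∎

### B. Proof for Theorem 2

*Necessity for* **SPMP**. Let $\boldsymbol\Sigma$ be optimal, and put $\mathcal A=\{l:\mathcal I_l(\boldsymbol\Sigma)=\mathcal I_l^0>0\}$. As $\boldsymbol X$ ranges over all inputs, the vectors

$$
\Big(-P(\boldsymbol X-\boldsymbol\Sigma),\ \big(\mathcal I_l'[\boldsymbol X-\boldsymbol\Sigma]\big)_{l\in\mathcal A}\Big)
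$$

form a convex set. This set misses the open positive orthant. Otherwise, for small $\epsilon>0$, the input $\boldsymbol\Sigma+\epsilon(\boldsymbol X-\boldsymbol\Sigma)$ would use less power and still be feasible, because links outside $\mathcal A$ have slack or a zero target.

A separating hyperplane therefore gives numbers $\mu\ge0$ and $\nu_l\ge0$ for $l\in\mathcal A$, not all zero, with

$$
\sum_{l\in\mathcal A}\nu_l\mathcal I_l'[\boldsymbol X-\boldsymbol\Sigma]\le\mu P(\boldsymbol X-\boldsymbol\Sigma)\qquad\text{for all inputs }\boldsymbol X .
$$

If $\mu=0$, the choice $\boldsymbol X=2\boldsymbol\Sigma$ and (1) would force every $\nu_l$ to vanish. So we may take $\mu=1$. Set $\nu_l=0$ outside $\mathcal A$. By (5),

$$
\sum_l\operatorname{Tr}\big(\Theta_l(X_l-\Sigma_l)\big)\ge0\qquad\text{for all inputs }\boldsymbol X .
$$

Taking arbitrary $X_l\succeq\Sigma_l$ gives $\Theta_l\succeq0$. Taking $\boldsymbol X=0$ then gives $\operatorname{Tr}(\Theta_l\Sigma_l)=0$, and so $\Theta_l\Sigma_l=0$. Lemma 2 yields condition 1.

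A link outside $\mathcal A$ has level zero, so $\Sigma_l=0$ and its rate is zero. By feasibility its target is zero too. Thus condition 2 holds on every link.

*Necessity for* **FOPa**. Let $\boldsymbol\Sigma$ be optimal, with value $\alpha$. Every input $\boldsymbol X$ with $P(\boldsymbol X)\le P_T$ satisfies

$$
\min_l\ \mathcal I_l(\boldsymbol X)/\mathcal I_l^0\le\alpha. \tag{8}
$$

Indeed, scale down $X_1$ until the ratio of link 1 equals this minimum. No other rate falls, so the result is feasible for **FOPa**. Taking each $X_l$ to be a small multiple of $I$ shows that $\alpha>0$.

No input with power below $P_T$ reaches all the rates $\alpha\mathcal I_l^0$, since scaling it up would contradict (8) by (1). Hence $P(\boldsymbol\Sigma)=P_T$, and $\boldsymbol\Sigma$ solves **SPMP** with targets $\alpha\mathcal I_l^0$. The previous case gives conditions 1 and 2.

*Stationarity.* Suppose the conditions hold. All rate and power constraints are then tight, and Lemma 2 gives (6). By (5), the function

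$$
\mathcal L(\boldsymbol X)=\sum_l\nu_l\mathcal I_l(\boldsymbol X)-P(\boldsymbol X)+\sum_l\operatorname{Tr}(\Theta_lX_l),
$$

with the $\Theta_l$ held fixed, has zero derivative at $\boldsymbol\Sigma$. Up to sign and an additive constant, it is the Lagrangian of **SPMP** with multipliers $\nu_l$ and $\Theta_l$.

For **FOPa** all rates are positive, so all levels are positive. As in [1], put $\mu=1/\sum_l\nu_l\mathcal I_l^0$ and $\lambda_l=\mu\nu_l\mathcal I_l^0$. Since $\sum_l\lambda_l=1$, the Lagrangian with multipliers $\lambda_l$ for $l\ne1$, $\mu$ and $\mu\Theta_l$ is

$$
\frac{\mathcal I_1}{\mathcal I_1^0}+\sum_{l\ne1}\lambda_l\Big(\frac{\mathcal I_l}{\mathcal I_l^0}-\frac{\mathcal I_1}{\mathcal I_1^0}\Big)+\mu(P_T-P)+\mu\sum_l\operatorname{Tr}(\Theta_lX_l)=\mu(\mathcal L+P_T).
$$

In both problems the Lagrangian is stationary, the multipliers are nonnegative or positive semidefinite, and complementary slackness holds. These are the KKT conditions.

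*Sufficiency.* Concavity, (5) and (6) give, for every input $\boldsymbol X$,

$$
\sum_l\nu_l\big(\mathcal I_l(\boldsymbol X)-\alpha\mathcal I_l^0\big)\le\sum_l\nu_l\mathcal I_l'[\boldsymbol X-\boldsymbol\Sigma]\le P(\boldsymbol X)-P(\boldsymbol\Sigma).
$$

If $\boldsymbol X$ is feasible for **SPMP**, the left side is nonnegative, so $P(\boldsymbol X)\ge P(\boldsymbol\Sigma)$. If $\boldsymbol X$ is feasible for **FOPa** with value $\beta$, the left side is at least $(\beta-\alpha)\sum_l\nu_l\mathcal I_l^0$ and the right side is at most zero. Hence $\beta\le\alpha$. ∎

## References

[1] A. Liu, Y. Liu, H. Xiang and W. Luo, "Technical report: MIMO B-MAC interference network optimization under rate constraints by polite water-filling and duality," arXiv:1006.5445, 2010.

[2] A. Liu, Y. Liu, H. Xiang and W. Luo, "MIMO B-MAC interference network optimization under rate constraints by polite water-filling and duality," arXiv:1007.0982, 2010.

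[3] A. Liu, Y. Liu, H. Xiang and W. Luo, "Duality, polite water-filling, and optimization for MIMO B-MAC interference networks and iTree networks," arXiv:1004.2484, 2010.

[4] Y. Jiang, J. Li and W. W. Hager, "Uniform channel decomposition for MIMO communications," *IEEE Trans. Signal Process.*, vol. 53, 2005.

[5] P. Kosowski and A. Smoktunowicz, "On constructing unit triangular matrices with prescribed singular values," *Computing*, vol. 64, 2000.

[6] J.-K. Zhang, A. Kavčić and K. M. Wong, "Equal-diagonal QR decomposition and its application to precoder design for successive-cancellation detection," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[7] Y. Jiang, W. W. Hager and J. Li, "The geometric mean decomposition," *Linear Algebra Appl.*, vol. 396, pp. 373–384, 2005.

[8] C.-E. Chen and C.-H. Yang, "An iterative geometric mean decomposition algorithm for MIMO communications systems," arXiv:1311.0433, 2013.

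[9] A. Horn, "On the eigenvalues of a matrix with prescribed singular values," *Proc. Amer. Math. Soc.*, vol. 5, 1954.

[10] Y. Jiang, W. W. Hager and J. Li, "The generalized triangular decomposition," *Math. Comp.*, vol. 77, pp. 1037–1056, 2008.

[11] B. Song, R. L. Cruz and B. D. Rao, "Network duality for multiuser MIMO beamforming networks and applications," *IEEE Trans. Commun.*, vol. 55, 2007.

[12] W. Yu, "Uplink-downlink duality via minimax duality," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[13] X. Li, S. You, L. Chen, A. Liu and Y. Liu, "Dual link algorithm for the weighted sum rate maximization in MIMO interference channels," arXiv:1604.00926, 2016.

[14] A. Dotzler, M. Riemensberger and W. Utschick, "Minimax duality for MIMO interference networks," *Information*, vol. 7, 2016.

[15] M.-T. Chien, S. Kirkland, C.-K. Li and H. Nakazato, "Numerical ranges of cyclic shift matrices," arXiv:2304.06050, 2023.

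[16] O. L. Mangasarian and S. Fromovitz, "The Fritz John necessary optimality conditions in the presence of equality and inequality constraints," *J. Math. Anal. Appl.*, vol. 17, 1967.

[17] M. K. Varanasi and T. Guess, "Optimum decision feedback multiuser equalization with successive decoding achieves the total capacity of the Gaussian multiple-access channel," *Proc. Asilomar Conf. Signals, Systems and Computers*, 1997.

[18] E. Telatar, "Capacity of multi-antenna Gaussian channels," *Eur. Trans. Telecommun.*, vol. 10, 1999.
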